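# A Short Proof of the Optimal Beamforming Theorem for Spectrum Sharing in Cognitive Radio Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a cognitive radio (CR) network, a multi-antenna secondary transmitter seeks the highest rate allowed by its own power budget and by an interference limit at a primary receiver. For single-antenna receivers, Zhang and Liang showed that the optimal transmit covariance matrix has rank one, and they gave it in closed form.

This paper proves their theorem with one triangle inequality and one Cauchy–Schwarz inequality. The secondary channel is written as a non-negative combination of the claimed beamforming vector and the phase-aligned primary channel, so that each constraint bounds exactly one term. The rank-one property, the closed form and uniqueness follow together. The proof needs no optimality conditions, no reduction of rank or dimension, and no scalar maximization. It also covers a zero interference limit, and it extends to any number of multi-antenna primary receivers.

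## I. Introduction

Spectrum sharing allows a secondary user to transmit in a band assigned to primary users, provided that the latter remain protected. A common form of protection is a limit on the interference power at each primary receiver [1]. A secondary transmitter with several antennas must then divide its power between the direction that is best for its own receiver and the directions that the primary receivers cannot hear. A survey of such problems is given in [2].

Zhang and Liang [3] resolved this tradeoff exactly for a multiple-input single-output (MISO) secondary channel and one single-antenna primary receiver. Their main result, [3, Theorem 2], states that *beamforming* is optimal and identifies the beamforming vector. Its proof has three stages. A rank count in the Karush–Kuhn–Tucker (KKT) conditions gives rank one, a second lemma confines the beamforming vector to a plane, and the remaining two-variable problem is left to a geometric argument.

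Later work offers other routes. Shang, Chen and Poor [4], [5] bound the received power in terms of one block of the covariance matrix. They solve the problem for each prescribed interference power and then vary that power. Loyka [6] treats general multi-antenna channels through the KKT conditions. Rank-one optimality also appears in precoder design [7], and it now has a very short proof by an explicit construction (e.g., [8, Theorem 1]). Each of these routes leaves a smaller optimization problem, or a system of equations, to be solved. The aim of this paper is to remove that stage together with the reductions that precede it.

The contributions are the following:

- A single chain of two inequalities compares the Zhang–Liang beamformer with every feasible covariance matrix, of any rank. This proves [3, Theorem 2] in full, with uniqueness, and yields its two supporting lemmas as consequences.

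- The argument treats active and inactive interference constraints at once. It remains valid at a zero interference limit, where KKT multipliers need not exist.

- For multiple primary receivers, the same argument describes an optimal beamformer in terms of a Euclidean projection.

Two known ideas lie behind the proof. Optimal beamformers are linear combinations of the channel vectors [3], [9], and a non-negative combination of constraints certifies optimality, as in weak duality [10]. The closest earlier argument is the block bound of [4], [5], which amounts to a triangle inequality in an orthogonal basis. The step that is new, to our knowledge, is to apply that inequality with *the beamformer itself as a basis vector*. The bound obtained is then already the optimal value.

Section II formulates the problem. Section III contains the proof and compares it with earlier ones. Section IV treats multiple primary receivers, and Section V concludes.

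Throughout, $(\cdot)^\dagger$ is the conjugate transpose, $\mathrm{Tr}(\cdot)$ is the trace, and $\boldsymbol S\succeq0$ means that $\boldsymbol S$ is positive semi-definite. The symbol $\|\cdot\|$ stands for the Euclidean norm of a vector and the Frobenius norm of a matrix.

## II. System Model and Problem Formulation

The secondary transmitter has $M$ antennas, and its receiver observes

$$
y(n)=\boldsymbol h\boldsymbol x(n)+z(n),
$$

where $\boldsymbol h\in\mathbb C^{1\times M}$ is a known nonzero channel and $z(n)$ is circularly symmetric Gaussian noise of unit variance. A Gaussian input with covariance matrix $\boldsymbol S$ achieves the rate $\log_2(1+\boldsymbol h\boldsymbol S\boldsymbol h^\dagger)$.

Let $P_t>0$ be the power budget. For $k=1,\ldots,K$, let $\boldsymbol G_k\in\mathbb C^{M_k\times M}$ be the channel to the $k$-th primary receiver and $\Gamma_k\ge0$ its interference limit. The secondary capacity is the optimal value of the problem (**P1**):

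$$
\begin{aligned}
\text{Maximize}\quad&\log_2(1+\boldsymbol h\boldsymbol S\boldsymbol h^\dagger)\\
\text{Subject to}\quad&\mathrm{Tr}(\boldsymbol S)\le P_t,\\
&\mathrm{Tr}(\boldsymbol G_k\boldsymbol S\boldsymbol G_k^\dagger)\le\Gamma_k,\quad k=1,\ldots,K,\\
&\boldsymbol S\succeq0.
\end{aligned}
$$

Every $\boldsymbol S\succeq0$ can be written as $\boldsymbol S=\boldsymbol W\boldsymbol W^\dagger$ with $\boldsymbol W=[\boldsymbol w_1,\ldots,\boldsymbol w_M]\in\mathbb C^{M\times M}$. In this notation, Problem **P1** maximizes $\|\boldsymbol h\boldsymbol W\|$ subject to

$$
\|\boldsymbol W\|^2\le P_t,\qquad \|\boldsymbol G_k\boldsymbol W\|^2\le\Gamma_k,\quad k=1,\ldots,K. \tag{1}
$$

## III. One Single-Antenna Primary Receiver

Let Problem **P2** be Problem **P1** with $K=1$, $\boldsymbol G_1=\boldsymbol g\in\mathbb C^{1\times M}$ and $\Gamma_1=\gamma$. Assume that $\boldsymbol g$ and $\boldsymbol h$ are linearly independent; Remark III.1 covers the other case. Following [3], put $\hat{\boldsymbol g}=\boldsymbol g^\dagger/\|\boldsymbol g\|$ and write

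$$
\boldsymbol h^\dagger=\alpha_h\hat{\boldsymbol g}+\beta_h\hat{\boldsymbol h}_\perp,
$$

where $\hat{\boldsymbol h}_\perp$ is a unit vector orthogonal to $\hat{\boldsymbol g}$ and $\beta_h>0$. The Zhang–Liang beamformer is $\boldsymbol v=\alpha_v\hat{\boldsymbol g}+\beta_v\hat{\boldsymbol h}_\perp$, with the following weights.

- Case I, where $\gamma\ge\dfrac{\|\boldsymbol g\|^2|\alpha_h|^2}{|\alpha_h|^2+\beta_h^2}P_t$:

$$
(\alpha_v,\beta_v)=\sqrt{\frac{P_t}{|\alpha_h|^2+\beta_h^2}}\;(\alpha_h,\beta_h). \tag{2}
$$

- Case II, where $\gamma<\dfrac{\|\boldsymbol g\|^2|\alpha_h|^2}{|\alpha_h|^2+\beta_h^2}P_t$:

$$
\alpha_v=\frac{\sqrt\gamma}{\|\boldsymbol g\|}\frac{\alpha_h}{|\alpha_h|},\qquad \beta_v=\sqrt{P_t-\frac{\gamma}{\|\boldsymbol g\|^2}}. \tag{3}
$$

### A. Optimality of Beamforming

The entire proof is contained in this subsection. Put $c=\sqrt\gamma/\|\boldsymbol g\|$ and $\boldsymbol e=(\alpha_h/|\alpha_h|)\hat{\boldsymbol g}$, with $\boldsymbol e=\hat{\boldsymbol g}$ if $\alpha_h=0$. The interference constraint then reads $\|\boldsymbol e^\dagger\boldsymbol W\|\le c$. With $(a,b,p,q)=(|\alpha_h|,\beta_h,|\alpha_v|,\beta_v)$, we have

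$$
\boldsymbol h^\dagger=a\boldsymbol e+b\hat{\boldsymbol h}_\perp,\qquad \boldsymbol v=p\boldsymbol e+q\hat{\boldsymbol h}_\perp,\qquad p^2+q^2=P_t.
$$

*1) Splitting the channel.* In Case I, $p\le c$ and $bp=aq$. In Case II, $p=c$, and the defining condition rearranges to $b^2c^2<a^2(P_t-c^2)$, that is, $bp<aq$. In both cases $q>0$ and $\boldsymbol v\boldsymbol v^\dagger$ is feasible. Moreover,

$$
\boldsymbol h^\dagger=\nu\boldsymbol v+\mu\boldsymbol e,\qquad \nu=\frac bq>0,\qquad \mu=\frac{aq-bp}{q}\ge0, \tag{4}
$$

and $\mu c=\mu p$, because either $\mu=0$ or $p=c$.

*2) Bounding each term.* Let $\boldsymbol S=\boldsymbol W\boldsymbol W^\dagger$ be feasible. The Cauchy–Schwarz inequality gives

$$
\|\boldsymbol v^\dagger\boldsymbol W\|^2=\sum_i|\boldsymbol v^\dagger\boldsymbol w_i|^2\le P_t\sum_i\|\boldsymbol w_i\|^2\le P_t^2. \tag{5}
$$

Hence, by (4) and the triangle inequality,

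$$
\boxed{\;\|\boldsymbol h\boldsymbol W\|\le\nu\|\boldsymbol v^\dagger\boldsymbol W\|+\mu\|\boldsymbol e^\dagger\boldsymbol W\|\le\nu P_t+\mu c=\nu P_t+\mu p=\boldsymbol h\boldsymbol v.\;} \tag{6}
$$

Thus $\boldsymbol v\boldsymbol v^\dagger$ is optimal. If $\boldsymbol S$ is also optimal, then $\nu>0$ forces equality throughout (5). Every $\boldsymbol w_i$ is then a multiple of $\boldsymbol v$ and $\mathrm{Tr}(\boldsymbol S)=P_t$, so $\boldsymbol S=\boldsymbol v\boldsymbol v^\dagger$. ∎

We have proved the following.

**Theorem 1** (Zhang and Liang [3, Theorem 2]). *Let $\boldsymbol g$ and $\boldsymbol h$ be linearly independent, $P_t>0$ and $\gamma\ge0$. Problem **P2** has exactly one optimal solution. It is $\boldsymbol S=\boldsymbol v\boldsymbol v^\dagger$, where $\boldsymbol v=\alpha_v\hat{\boldsymbol g}+\beta_v\hat{\boldsymbol h}_\perp$ has the weights (2) in Case I and (3) in Case II.*

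In particular, the optimal matrix has rank one and its range lies in the span of $\hat{\boldsymbol g}$ and $\hat{\boldsymbol h}_\perp$. These are the conclusions of [3, Lemmas 1 and 2]. The two cases differ only in $\mu$. In Case I, $\mu=0$ and the beam points along $\boldsymbol h^\dagger$. In Case II, $\mu\boldsymbol e$ is the part of the channel that the interference limit prevents the beam from following.

*Remark III.1.* Linearly dependent channels, which [3] sets aside, are immediate. If $\boldsymbol g=\boldsymbol0$, then (5) with $\boldsymbol v=\sqrt{P_t}\,\boldsymbol h^\dagger/\|\boldsymbol h\|$ shows that $\boldsymbol v\boldsymbol v^\dagger$ is the unique optimum. If $\boldsymbol g\ne\boldsymbol0$ and $\boldsymbol h^\dagger=a\boldsymbol e$, then

$$
\|\boldsymbol h\boldsymbol W\|=a\|\boldsymbol e^\dagger\boldsymbol W\|\le a\min(c,\sqrt{P_t}),
$$

and $\boldsymbol v=\min(c,\sqrt{P_t})\,\boldsymbol e$ attains the bound. When $c^2<P_t$ and $M\ge2$, the spare power can be sent orthogonally to $\boldsymbol e$ without affecting either receiver. Uniqueness therefore fails in this case, as also observed in [4].

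*Remark III.2.* Theorem 1 includes $\gamma=0$, where it gives the zero-forcing beamformer $\sqrt{P_t}\,\hat{\boldsymbol h}_\perp$. If $\alpha_h\neq0$, the KKT conditions of Problem **P2** have no solution at this value of $\gamma$ (see Appendix A). A proof based on those conditions must treat it separately.

### B. Comparison with Earlier Proofs

The proof in [3] uses the existence of Lagrange multipliers, a case distinction on one multiplier, a rank inequality, a reduction to a plane, and a two-variable maximization. None of these steps occurs above. Two shorter routes can be assembled from later work, and they are the more demanding benchmarks.

*1) Rank-one construction.* For a feasible $\boldsymbol S$ with $\boldsymbol h\boldsymbol S\boldsymbol h^\dagger>0$, the vector $\boldsymbol w=\boldsymbol S\boldsymbol h^\dagger/\sqrt{\boldsymbol h\boldsymbol S\boldsymbol h^\dagger}$ achieves the same rate, and $\boldsymbol w\boldsymbol w^\dagger\preceq\boldsymbol S$ by the Cauchy–Schwarz inequality [8]. This replaces the KKT stage. The problem over vectors must still be solved, and a further argument is needed to exclude optima of higher rank. By contrast, (6) is no longer for a matrix than it would be for a vector, so the construction can be omitted.

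*2) Block bound.* With $s=\boldsymbol e^\dagger\boldsymbol S\boldsymbol e$, the inequality of Shang, Chen and Poor ([4, Lemma 5], [5, Lemma 2]) specializes to

$$
\sqrt{\boldsymbol h\boldsymbol S\boldsymbol h^\dagger}\le a\sqrt s+b\sqrt{P_t-s}. \tag{7}
$$

This corresponds to the orthogonal splitting $\boldsymbol h^\dagger=a\boldsymbol e+b\hat{\boldsymbol h}_\perp$, whose two terms compete for the same power. One must still maximize (7) over $0\le s\le\min(c^2,P_t)$, distinguishing an interior maximum from one at the endpoint. Uniqueness then requires the equality cases of both this maximization and the block bound.

In the splitting (4), the two terms do not compete. The power constraint bounds the first, the interference constraint bounds the second, and $\boldsymbol v$ attains both bounds. No variable is left to optimize, and uniqueness comes from (5) alone.

## IV. Multiple Primary Receivers

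The splitting (4) has a geometric meaning that explains where the weights come from. For $t=1/\nu$, the vector $\boldsymbol v$ is obtained from $t\boldsymbol h^\dagger$ by clipping its $\boldsymbol e$-coordinate at $c$. It is therefore the point nearest to $t\boldsymbol h^\dagger$ that respects the interference limit.

This description carries over to Problem **P1**. Define the closed convex set

$$
\mathcal D=\{\boldsymbol z\in\mathbb C^{M}:\ \|\boldsymbol G_k\boldsymbol z\|^2\le\Gamma_k,\ k=1,\ldots,K\},
$$

and, for $t\ge0$, let $\boldsymbol v_t$ be the point of $\mathcal D$ nearest to $t\boldsymbol h^\dagger$.

**Theorem 2.** *Beamforming is optimal for Problem **P1**. More precisely:*

1. *If $\|\boldsymbol v_t\|^2=P_t$ for some $t>0$, then $\boldsymbol v_t\boldsymbol v_t^\dagger$ is the unique optimal solution.*
2. *Otherwise, $\boldsymbol v_t$ stays bounded, and $\boldsymbol v\boldsymbol v^\dagger$ is optimal for every limit point $\boldsymbol v$ of $\boldsymbol v_t$ as $t\to\infty$.*

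*The first alternative holds whenever $\boldsymbol h$ lies outside the span of the rows of $\boldsymbol G_1,\ldots,\boldsymbol G_K$.*

*Proof:* See Appendix B.

The first sentence of Theorem 2 is asserted in [3, Section IV-A]. For that statement alone, the known construction recalled in Section III-B is shorter. What Theorem 2 adds is a description of the beamformer and a condition for uniqueness.

## V. Concluding Remarks and Future Directions

The Zhang–Liang theorem follows from expanding the secondary channel along the beamformer and the primary channel, and then bounding each term by one constraint. Replacing the clipped coordinate by a Euclidean projection extends the argument to several primary receivers.

The proof relies on the rate being an increasing function of the single norm $\|\boldsymbol h\boldsymbol W\|$. With several secondary receive antennas, the rate is a log-determinant and the argument does not apply as it stands. It would be useful to find an equally direct proof of the solutions in [2], [6] for that setting.

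## Appendix A: Nonexistence of KKT Multipliers when $\gamma=0$

Let $\gamma=0$ and $\alpha_h\ne0$. The KKT conditions are sufficient for optimality in the convex Problem **P2**. By Theorem 1, they can therefore hold only at $\boldsymbol S=\boldsymbol v\boldsymbol v^\dagger$ with $\boldsymbol v=\sqrt{P_t}\,\hat{\boldsymbol h}_\perp$. They require

$$
\kappa\,\boldsymbol h^\dagger\boldsymbol h+\boldsymbol\Phi=\lambda_0\boldsymbol I+\lambda_1\boldsymbol g^\dagger\boldsymbol g,\qquad \boldsymbol\Phi\succeq0,\qquad \boldsymbol v^\dagger\boldsymbol\Phi\boldsymbol v=0,
$$

where $\lambda_0,\lambda_1\ge0$ and $\kappa=1/\big((1+|\boldsymbol h\boldsymbol v|^2)\ln2\big)$.

The last two conditions give $\boldsymbol\Phi\boldsymbol v=\boldsymbol0$. Multiply the first by $\boldsymbol g$ on the left and by $\boldsymbol v$ on the right. Since $\boldsymbol g\boldsymbol v=0$, the result is $\kappa(\boldsymbol g\boldsymbol h^\dagger)(\boldsymbol h\boldsymbol v)=0$. This is impossible, because $\boldsymbol g\boldsymbol h^\dagger=\|\boldsymbol g\|\alpha_h\ne0$ and $\boldsymbol h\boldsymbol v=\beta_h\sqrt{P_t}>0$. ∎

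## Appendix B: Proof of Theorem 2

We use the projection theorem [11]: the nearest-point map onto a nonempty closed convex subset of Euclidean space is well defined and continuous, and the residual $\boldsymbol r_t=t\boldsymbol h^\dagger-\boldsymbol v_t$ satisfies

$$
\mathrm{Re}(\boldsymbol r_t^\dagger\boldsymbol z)\le\mathrm{Re}(\boldsymbol r_t^\dagger\boldsymbol v_t)\qquad\text{for all }\boldsymbol z\in\mathcal D. \tag{8}
$$

Let $\boldsymbol S=\boldsymbol W\boldsymbol W^\dagger$ be feasible. For each unit vector $\boldsymbol u$, we have $\|\boldsymbol G_k\boldsymbol W\boldsymbol u\|\le\|\boldsymbol G_k\boldsymbol W\|$, so $\boldsymbol W\boldsymbol u\in\mathcal D$ by (1). Taking $\boldsymbol z=\boldsymbol W\boldsymbol u$ in (8) and maximizing over $\boldsymbol u$ gives

$$
\|\boldsymbol r_t^\dagger\boldsymbol W\|\le\mathrm{Re}(\boldsymbol r_t^\dagger\boldsymbol v_t)\le t|\boldsymbol h\boldsymbol v_t|-\|\boldsymbol v_t\|^2.
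$$

The triangle inequality, applied to $t\boldsymbol h^\dagger=\boldsymbol v_t+\boldsymbol r_t$ as in (6), now yields

$$
t\big(\|\boldsymbol h\boldsymbol W\|-|\boldsymbol h\boldsymbol v_t|\big)\le\|\boldsymbol v_t^\dagger\boldsymbol W\|-\|\boldsymbol v_t\|^2. \tag{9}
$$

Suppose first that $\|\boldsymbol v_t\|^2=P_t$ for some $t>0$, so that $\boldsymbol v_t\boldsymbol v_t^\dagger$ is feasible. Inequality (5) and its equality case hold for any vector of squared norm $P_t$. The right side of (9) is therefore at most zero, and it vanishes only if $\boldsymbol S=\boldsymbol v_t\boldsymbol v_t^\dagger$. This proves part 1.

Otherwise, continuity and $\boldsymbol v_0=\boldsymbol0$ imply that $\|\boldsymbol v_t\|^2<P_t$ for all $t$. The right side of (9) is then at most $P_t$, so

$$
\|\boldsymbol h\boldsymbol W\|\le|\boldsymbol h\boldsymbol v_t|+P_t/t\qquad\text{for all }t>0.
$$

Limit points of $\boldsymbol v_t$ as $t\to\infty$ exist by boundedness. Each such point $\boldsymbol v$ lies in $\mathcal D$, has $\|\boldsymbol v\|^2\le P_t$, and satisfies $\|\boldsymbol h\boldsymbol W\|\le|\boldsymbol h\boldsymbol v|$. This proves part 2.

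Finally, suppose that $\boldsymbol h$ lies outside the span of the rows of the $\boldsymbol G_k$. Choose $\boldsymbol d$ with $\boldsymbol h\boldsymbol d=1$ and $\boldsymbol G_k\boldsymbol d=\boldsymbol0$ for all $k$. Both $\boldsymbol v_t\pm\boldsymbol d$ lie in $\mathcal D$, so (8) gives $\mathrm{Re}(\boldsymbol r_t^\dagger\boldsymbol d)=0$, that is, $\mathrm{Re}(\boldsymbol v_t^\dagger\boldsymbol d)=t$. Hence $\boldsymbol v_t$ is unbounded, and the first alternative holds. ∎

## References

Theorem and lemma numbers refer to the arXiv versions.

[1] M. Gastpar, "On capacity under receive and spatial spectrum-sharing constraints," *IEEE Trans. Inf. Theory*, vol. 53, no. 2, 2007.

[2] R. Zhang, Y.-C. Liang, and S. Cui, "Dynamic resource allocation in cognitive radio networks: A convex optimization perspective," arXiv:1001.3187, 2010.

[3] R. Zhang and Y.-C. Liang, "Exploiting multi-antennas for opportunistic spectrum sharing in cognitive radio networks," *IEEE J. Sel. Topics Signal Process.*, vol. 2, no. 1, 2008.

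[4] X. Shang, B. Chen, and H. V. Poor, "Multi-user MISO interference channels with single-user detection: Optimality of beamforming and the achievable rate region," *IEEE Trans. Inf. Theory*, vol. 57, no. 7, 2011; arXiv:0907.0505.

[5] X. Shang, B. Chen, and H. V. Poor, "On the optimality of beamforming for multi-user MISO interference channels with single-user detection," arXiv:0908.3171, 2009.

[6] S. Loyka, "The capacity and optimal signaling for Gaussian MIMO channels under interference constraints (full version)," arXiv:2002.07853, 2020.

[7] A. Wiesel, Y. C. Eldar, and S. Shamai (Shitz), "Zero-forcing precoding and generalized inverses," *IEEE Trans. Signal Process.*, vol. 56, no. 9, 2008.

[8] X. Liu, T. Huang, N. Shlezinger, Y. Liu, J. Zhou, and Y. C. Eldar, "Joint transmit beamforming for multiuser MIMO communications and MIMO radar," *IEEE Trans. Signal Process.*, vol. 68, 2020; arXiv:1912.03420.

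[9] E. A. Jorswieck, E. G. Larsson, and D. Danev, "Complete characterization of the Pareto boundary for the MISO interference channel," *IEEE Trans. Signal Process.*, vol. 56, no. 10, 2008.

[10] S. Boyd and L. Vandenberghe, *Convex Optimization*. Cambridge University Press, 2004.

[11] D. P. Bertsekas, *Nonlinear Programming*, 2nd ed. Athena Scientific, 1999.
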